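\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[superscript]{cite}
\newtheorem{theorem}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\VE}{\mathrm{VE}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}

\title{Target trial emulation with early vaccine effects: sharp identification of vaccine effectiveness under time-varying confounding and positivity violations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Studies of vaccine effectiveness often discard endpoints that occur in a ramp-up period just after vaccination. Wu and colleagues gave the resulting contrast a causal meaning through a principal stratum. They identified it assuming baseline confounding only, positivity on every day, and no effect of the vaccine on anyone's early outcome. We determine what can be learned without these three conditions. Under sequential exchangeability given time-varying covariates, we find the exact identified set for every observed distribution. For one vaccination date and covariate level, it is an explicit polygon. For an average over dates, it is a weighted sum of such polygons, provided that unvaccinated individuals can be followed through the ramp-up periods. The sharp bounds on effectiveness are then the values of two linear programs. Without this proviso the sum can be too large, and computing the sharp upper bound is NP-hard. The earlier identification formulas are a special case in which the set is a single point. We also give closed forms, and we show that the earlier conditions do not suffice to make a matched Kaplan--Meier analysis causal.

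\section*{Keywords}
Vaccine effectiveness; Partial identification; Principal stratification; Positivity; Target trial emulation; Matching

\section{Introduction}

Observational studies of vaccine effectiveness (VE) are often designed to emulate a trial that enrolls on many calendar days.\cite{hernan,dagan} Like trials, they commonly set aside endpoints in a ramp-up period of $\tau$ days after vaccination. This conditions on a post-vaccination event, so a causal reading needs justification.\cite{fay} Wu et al.\cite{wu} provided one. They defined VE in the principal stratum\cite{frangakis} of individuals who would pass the ramp-up period without an endpoint whether or not they were vaccinated, and they identified it from two hazard functions.

Three conditions limit their result. First, vaccination must leave every individual's ramp-up outcome unchanged, which excludes partial early protection. Second, baseline covariates must control confounding, although recent symptoms or exposures may affect uptake. Third, positivity must hold on every day. It fails when a subgroup becomes fully vaccinated or when follow-up extends past the end of the study. For example, their application lasts 209 days and the upper quartile of vaccination dates is day 35, so 180 days of follow-up are unavailable for at least a quarter of vaccinees.

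We keep their estimand and remove all three conditions. Proposition 1 gives the exact set of values that agree with the data, and it contains their identification result as a special case. Proposition 2 gives closed forms and a converse concerning early effects. Proposition 3 shows that the one positivity condition we use for computation cannot simply be dropped. Proposition 4 addresses their conjecture about matching.

\section{Review of identification results in vaccine studies}

\subsection{Randomized controlled trials}

With a single treatment time, risks in a principal stratum can be bounded by trimming each arm's outcome distribution.\cite{horowitz,zhang,imai,lee} Baseline covariates can narrow these bounds.\cite{grilli,long} For vaccine trials, the closest work is that of Gilbert et al.,\cite{gilbert} who developed sensitivity analyses for per-protocol efficacy in principal strata. Others have relaxed monotonicity\cite{shepherd} or equal early risk.\cite{huang} Recent work gives sharp sensitivity bounds for principal ignorability\cite{chen} and efficient estimators of sharp bounds.\cite{efficient}

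\subsection{Observational cohort studies}

Let $\psi_v(t_0;d,x)$ be the principal-stratum risk by day $d+t_0$ at covariate level $x$, with ($v=1$) or without ($v=0$) vaccination on day $d$. Proposition 1 of Wu et al.\cite{wu} states that, under the conditions above,
\begin{equation}\label{eq:wu}
\psi_0=1-\prod_{s=d+\tau+1}^{d+t_0}\{1-\lambda_0(s;x)\},\qquad
\psi_1=1-\prod_{s=\tau+1}^{t_0}\{1-\lambda_1(s;d,x)\}.
\end{equation}
Here $\lambda_0$ is the calendar-time hazard among those not yet vaccinated, and $\lambda_1$ is the hazard by time since vaccination among those vaccinated on day $d$.

Under positivity, the g-formula handles time-varying confounding.\cite{robins} Gasparollo and Stensrud\cite{gasparollo} show how administrative censoring violates positivity under staggered entry, and they propose extrapolation assumptions and sensitivity analyses. Cao\cite{cao} gives a sharp set when positivity fails at the first decision time and leaves later failures uncharacterized. General methods express sharp bounds as linear or polynomial programs.\cite{balke,duarte,rossetto}

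We borrow trimming, the g-formula, and Manski's worst-case treatment of unobserved outcomes.\cite{manski} The new difficulty is that the trials for all vaccination dates share one never-vaccinated outcome. Bounds that are sharp for each date need not be attainable together. To our knowledge, neither their joint attainability nor the complexity of this problem has been determined before.

\section{Sharp identification of the causal estimand}

\subsection{Causal vaccine effectiveness}

We observe baseline covariates $X$ and then, on each day $k=1,\dots,K$ and in this order, censoring $C_k$, an endpoint indicator $Y_k$, covariates $L_k$, and vaccination $V_k$. A record stops at censoring or at the endpoint, and at most one dose is given. All covariates take finitely many values. We write $Z_k=(Y_k,L_k)$, $H_0=X$, and $H_k=(X,Z_1,\dots,Z_k)$. Days after the study ends are days of certain censoring.

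Strategy $r\in\{1,\dots,K,\infty\}$ prevents censoring and vaccinates on day $r$ only, if no endpoint has occurred. Thus $r=\infty$ means never vaccinating. Let $H^r_k$ be the counterfactual history, padded with a fixed symbol after an endpoint. Let $Y^r$ be the counterfactual endpoint day, with $Y^r=\infty$ if there is none. The variables $Y^d$ and $Y^\infty$ are $Y(d,1)$ and $Y(d,0)=Y(0)$ in the notation of Wu et al.

Let $G^r_k$ indicate that an individual is uncensored through day $k$, and is endpoint-free and following strategy $r$ through day $k-1$. Set $G^r_0=1$ and $Y_0=0$. Throughout we make the stable unit treatment value assumption (SUTVA) in its longitudinal form. There is no interference, $G^r_k=1$ implies $H_k=H^r_k$ (consistency), and $H^d_d=H^\infty_d$ (time ordering).

Fix $1\le\tau<t_0$. A \emph{cell} is a pair $j=(d,x)$ with $d+t_0\le K$ and $P(X=x)>0$. With $\mathcal S_d=\{Y^\infty>d+\tau,\ Y^d>d+\tau\}$, the risks are
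\[
\psi_0(t_0;d,x)=P(Y^\infty\le d+t_0\mid \mathcal S_d,X=x),\qquad
\psi_1(t_0;d,x)=P(Y^d\le d+t_0\mid \mathcal S_d,X=x).
\]
Weights $w_j>0$ that sum to one are placed on some of the cells. They may be fixed or computed from the observed distribution. The estimands are $\bar\psi_v=\sum_j w_j\psi_v(t_0;j)$ and, when $\bar\psi_0>0$, $\VE_C=1-\bar\psi_1/\bar\psi_0$. From now on, ``cell'' means a weighted cell.

\subsection{Identification}

\noindent\textbf{Assumption 1: Exchangeability given the covariate history}
\[
H^r_K\perp G^r_k\mid H_{k-1},\ G^r_{k-1}=1,\ Y_{k-1}=0\qquad\text{for all $r$ and $k=1,\dots,K$.}
\]
Vaccination and censoring may depend on the whole measured past. When there are no time-varying covariates, Assumption 1 follows from the exchangeability conditions used by Wu et al.

\medskip
\noindent\textbf{Assumption 2: Bounded early effects}

\noindent For fixed $\gamma_0,\gamma_1\in[0,1]$, every cell $(d,x)$, and every history $h$ with $X=x$,
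\begin{align*}
P(Y^\infty\le d+\tau<Y^d\mid H^\infty_d=h)&\le\gamma_0\,P(Y^\infty\le d+\tau\mid H^\infty_d=h),\\
P(Y^d\le d+\tau<Y^\infty\mid H^\infty_d=h)&\le\gamma_1\,P(Y^d\le d+\tau\mid H^\infty_d=h).
\end{align*}
The vaccine prevents at most a fraction $\gamma_0$ of the early cases that would occur without it, and causes at most a fraction $\gamma_1$ of those that occur with it. \emph{The assumption is vacuous when $\gamma_0=\gamma_1=1$.} Taking $\gamma_1=0$ rules out early harm, and $\gamma_0=\gamma_1=0$ is the no-early-effect condition of Wu et al.

\medskip
A joint distribution of the observed and counterfactual variables is a \emph{compatible model} if it satisfies SUTVA and Assumptions 1--2, reproduces the observed distribution $P$, and has $P(\mathcal S_d\mid X=x)>0$ in every cell. The \emph{identified set} $\cI$ consists of the values of $(\bar\psi_0,\bar\psi_1)$ in compatible models.

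To describe $\cI$, we run the g-formula for as long as the data allow. An endpoint-free history $h$ of length $k-1$ is \emph{supported} under $r$ if $P(H_{k-1}=h,G^r_k=1)>0$. At such a history, define
\[
p^r_k(z\mid h)=P(Z_k=z\mid H_{k-1}=h,\ G^r_k=1).
\]
A \emph{path} under $r$ starts from $X$ and moves by these transitions. If it reaches an unsupported endpoint-free history of length $\ell<K$, it stops and is \emph{lost on day $\ell$}. Loss reflects a failure of positivity; ordinary random censoring does not cause it. A \emph{completion} is a distribution of full histories obtained by continuing the lost paths in any way.

In a cell $j=(d,x)$, let $\pi_j(h)$ be the probability that the never-vaccinated path from $x$ reaches the endpoint-free history $h$ of length $d$. One additional history $\dagger$ represents loss before day $d$, and $\pi_j(\dagger)$ is the probability of that event. We consider only histories with $\pi_j(h)>0$. From $h\ne\dagger$, continue the path under strategy $\infty$ (arm $v=0$) or strategy $d$ (arm $v=1$), and set
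\begin{align*}
e_v&=\Pr(\text{endpoint seen by day }d+\tau), & s_v&=\Pr(\text{seen endpoint-free through }d+\tau),\\
f_v&=\Pr(\text{endpoint seen in }(d+\tau,d+t_0]), & n_v&=\Pr(\text{seen endpoint-free through }d+t_0).
\end{align*}
At $\dagger$, all of these are zero. We suppress their dependence on $j$ and $h$.

Classify an endpoint day as $E$ if it is at most $d+\tau$, as $F$ if it lies in $(d+\tau,d+t_0]$, and as $N$ otherwise. Let $S=\{F,N\}$. Consider a $3\times3$ probability table $q$ whose rows give the class in arm 0 and whose columns give the class in arm 1. Write $q_0,q_1$ for its margins. The table is \emph{admissible} at $h$ if
\begin{gather}
q_v(E)\ge e_v,\quad q_v(F)\ge f_v,\quad q_v(N)\ge n_v,\quad q_v(S)\ge s_v\qquad(v=0,1),\label{eq:marg}\\
q(E,S)\le\gamma_0\,q_0(E),\qquad q(S,E)\le\gamma_1\,q_1(E).\label{eq:sens}
\end{gather}
For one table $q_h$ per history, put
\[
M_j=\sum_h\pi_j(h)q_h(S,S),\qquad A_{0j}=\sum_h\pi_j(h)q_h(F,S),\qquad A_{1j}=\sum_h\pi_j(h)q_h(S,F),
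\]
and define
\[
\cR_j=\{(A_{0j}/M_j,\ A_{1j}/M_j):\text{ every $q_h$ is admissible and }M_j>0\}.
\]
For a completion $Q$ of the never-vaccinated strategy, define $\cR_j(Q)$ in the same way, with the histories, $\pi_j$, and $e_0,s_0,f_0,n_0$ computed from $Q$. Then $\dagger$ does not occur and \eqref{eq:marg} fixes the row margins. At a history that extends a lost path, $e_1=s_1=f_1=n_1=0$.

\medskip
\noindent\textbf{Assumption 3: Ramp-up positivity among the unvaccinated}

\noindent If $x$ has weight on two or more dates, the last of which is $d_x$, then the never-vaccinated path from $x$ is not lost before day $d_x+\tau$.

\smallskip
This condition can be read off $P$. It requires nothing of the vaccinated, and nothing of the unvaccinated after day $d_x+\tau$. We use it only to simplify the general answer. Below, a weighted sum of sets consists of all weighted sums of one point from each set.

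\begin{theorem}\label{prop:main}
Under SUTVA and Assumptions 1--2, the following hold for every observed distribution.
\begin{enumerate}
\item[(a)] Each $\cR_j$ is a convex polygon, possibly degenerate or empty, and
\[
\cI=\bigcup_Q\ \sum_j w_j\cR_j(Q)\ \subseteq\ \sum_j w_j\cR_j ,
\]
where $Q$ ranges over completions of the never-vaccinated strategy.
\item[(b)] Under Assumption 3, $\cI=\sum_j w_j\cR_j$. In particular, for a single cell the identified set of $(\psi_0,\psi_1)$ is $\cR_j$, with no positivity condition.
\item[(c)] Under Assumption 3, the identified set of $\VE_C$ is a closed interval, possibly empty or unbounded below. Its ends are given by the linear programs in Section \ref{sec:est}. They can be computed in polynomial time when $P$ is a list of records with rational probabilities and the weights and $\gamma_v$ are rational.
\end{enumerate}
\end{theorem}
The proof is in eAppendix 1. The models constructed there satisfy exchangeability jointly over all strategies, so that stronger assumption would not shrink $\cI$.

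To recover the result of Wu et al., let $\gamma_0=\gamma_1=0$ and suppose that no path is lost. Then \eqref{eq:marg} and \eqref{eq:sens} force $q(S,S)=s_0=s_1$, $q(F,S)=f_0$, and $q(S,F)=f_1$. Hence
\begin{equation}\label{eq:point}
\psi_v(t_0;d,x)=\frac{\sum_h\pi_j(h)f_v(h)}{\sum_h\pi_j(h)s_v(h)}.
\end{equation}
Without time-varying covariates there is one history, and \eqref{eq:point} is $1-n_v/s_v$, which is \eqref{eq:wu}.

\subsection{Closed forms and limits}

The bounds simplify when both arms can be followed through the ramp-up period. Write $y_+=\max(y,0)$ and
\[
m_-=\max(s_0-\gamma_1e_1,\ s_1-\gamma_0e_0),\qquad b_v=s_v-m_-,\qquad f_v^*=s_v-n_v .
\]
Here $m_-$ is the smallest possible size of the principal stratum and $b_v$ is the largest mass that can be trimmed from arm $v$. The risk $f_v^*$ counts every path lost in $[d+\tau,d+t_0)$ as a case.

\begin{theorem}\label{prop:closed}
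In every cell, suppose that no path in either arm is lost before day $d+\tau$ and that $e_0+e_1<1$ at every history. A compatible model exists if and only if $m_-\le\min(s_0,s_1)$ at every history. In that case the following hold.
\begin{enumerate}
\item[(a)] Without time-varying covariates, $\cI=[\bar l_0,\bar u_0]\times[\bar l_1,\bar u_1]$, where bars denote $w$-weighted averages of
\[
l_v=(f_v-b_v)_+/m_-,\qquad u_v=\min(1,\ f_v^*/m_-).
\]
For weights that do not depend on $t_0$, one model attains $(\bar l_0,\bar u_1)$ at every $t_0$, and another attains $(\bar u_0,\bar l_1)$ at every $t_0$.
\item[(b)] For a single cell with arbitrary time-varying covariates, suppose $f_0^*,f_1^*\le m_-$ at every history. If the denominators are positive, the identified set of $\VE_C$ is
\[
\left[\,1-\frac{\sum_h\pi_j(h) f_1^*}{\sum_h\pi_j(h)(f_0-b_0)_+},\ \ 1-\frac{\sum_h\pi_j(h)(f_1-b_1)_+}{\sum_h\pi_j(h) f_0^*}\,\right].
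\]
\item[(c)] Suppose that no path is lost before day $d+t_0$ and that $f_v,n_v>0$ in both arms at every history. Then $\VE_C$ is point identified if and only if $m_-=s_0=s_1$ at every history. This occurs if and only if, in every compatible model, vaccination changes no one's ramp-up outcome in any cell.
\end{enumerate}
\end{theorem}
The proof is in eAppendix 2. For one cell with no loss and $\gamma_0=\gamma_1=1$, the intervals in (a) are the known trimming bounds.\cite{zhang,imai} Part (a) adds that they are attained jointly over dates, covariate levels, and follow-up times. Part (c) is a converse to the result of Wu et al.: within this family of models, their no-early-effect condition is necessary for point identification.

One might hope that parts (b) and (c) of Proposition \ref{prop:main} hold without Assumption 3. The next result rules this out for (b), and for polynomial-time computation unless $\mathrm P=\mathrm{NP}$.

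\begin{theorem}\label{prop:hard}
Let $\gamma_0=\gamma_1=1$. Without Assumption 3, the inclusion in Proposition \ref{prop:main}(a) can be strict. Moreover, it is NP-hard to decide whether a compatible model has $\VE_C\ge c$, given $\tau$, $t_0$, rational weights, a rational $c$, and a dataset whose empirical distribution is $P$. Both statements hold even when $X$ is constant and no path in arm 1 is lost.
\end{theorem}
The proof is in eAppendix 3. The sum $\sum_jw_j\cR_j$ remains a valid outer bound in all cases.

\subsection{Estimation}\label{sec:est}

The bounds can be estimated as follows.
\begin{enumerate}
\item Estimate each $p^r_k$ by the empirical transition frequencies among individuals following strategy $r$. Treat a path as lost when no such individual remains.
\item Compute $\pi_j$ and $e_v,s_v,f_v,n_v$ by multiplying and summing these transitions. Use Proposition \ref{prop:closed} if it applies.
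\item Otherwise introduce scalars $\xi,\kappa_j\ge0$ and nonnegative $3\times3$ arrays $\tilde q_{j,h}$ of total mass $\kappa_j$. Impose \eqref{eq:sens}, and impose \eqref{eq:marg} with its right sides multiplied by $\kappa_j$. Then minimize and maximize
\begin{equation}\label{eq:lp}
\sum_jw_jA_{1j}(\tilde q)\quad\text{subject to}\quad\sum_jw_jA_{0j}(\tilde q)=1,\qquad M_j(\tilde q)=\xi\ \text{ for all }j.
\end{equation}
\item Report one minus the maximum and one minus the minimum, for several choices of $(\gamma_0,\gamma_1)$.
\end{enumerate}
Step 3 is a cellwise Charnes--Cooper transformation.\cite{charnes}

For inference, fix the weights, the $\gamma_v$, and the support of $P$. The coefficients of \eqref{eq:lp} are rational in $P$, so each bound is a semialgebraic function of $P$. On any open set where such a function is finite, it is continuously differentiable outside a relatively closed set of measure zero.\cite{dries} An independent sample has the correct support with probability tending to one. Outside the exceptional set, the delta method therefore gives asymptotic normality at the usual rate and consistency of the nonparametric bootstrap.\cite{vaart} We make no such claim at kinks of the bounds.

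\section{Numerical illustration}

Table \ref{tab:ex} evaluates Proposition \ref{prop:closed}(b) for a hypothetical cell with one day-$d$ history. The entries are population values, rounded to two decimals.

\begin{table}[h]
\centering\small
\caption{Identified sets for $\VE_C$ by choice of $(\gamma_0,\gamma_1)$}\label{tab:ex}
\begin{tabular}{lccccccc}
\toprule
 & $e_0,\ e_1$ (\%) & $f_0,\ f_1$ (\%) & $f_v^*-f_v$ (\%) & $(0,0)$ & $(1,0)$ & $(\frac12,\frac12)$ & $(1,1)$\\
\midrule
A & 1, 1 & 6, 2 & 0 & 0.67 & 0.67 & [0.64, 0.75] & [0.60, 0.83]\\
B & 1, 0.5 & 6, 2 & 0 & empty & [0.67, 0.75] & [0.67, 0.75] & [0.64, 0.83]\\
C & 1, 1 & 1.5, 0.6 & 0 & 0.60 & 0.60 & [0.40, 0.93] & [$-0.20$, 1.00]\\
D & 1, 1 & 6, 2 & 1 & [0.50, 0.71] & [0.50, 0.71] & [0.45, 0.79] & [0.40, 0.86]\\
\bottomrule
\end{tabular}
\end{table}

In row A, effectiveness is at least 60\% with no assumption about early effects. In row B, the distribution refutes the no-early-effect condition, yet the bounds are narrow. In row C, later risk is close to ramp-up risk. Formula \eqref{eq:wu} gives 60\%, but without Assumption 2 even the sign is undetermined. Row D shows the cost of a positivity failure after the ramp-up period.

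\section{Implications for matching}

Wu et al.\ conjectured that matching needs assumptions similar to theirs in order to be causal. The conjecture is informal, and we consider its most direct reading: that their assumptions suffice for the matched Kaplan--Meier analysis they describe.

The population version of that analysis is as follows. Draw a vaccinated individual at random. Independently draw a control with the same $X$ who is unvaccinated, uncensored, and endpoint-free at the end of the vaccination day. Discard the pair if either member has an endpoint within $\tau$ days, and censor both members if the control is vaccinated. Let $\VE_M(t_0)$ be one minus the ratio of the Kaplan--Meier cumulative incidences in the vaccinated and control arms.

\begin{theorem}\label{prop:match}
Let $\tau\ge1$, $t_0=\tau+2$, and $c<1$. There are models with one binary baseline covariate that satisfy all assumptions of Wu et al.\ and have $Y^d=Y^\infty$ for everyone and every $d$, in which $\VE_M(t_0)$ is arbitrarily close to $c$.
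\end{theorem}
The proof is in eAppendix 4. In these models $\VE_C=0$, so this reading of the conjecture is false. The mechanism is that a control who has the endpoint is not vaccinated afterward, which keeps the vaccinated partner under observation. Pair censoring thus changes the covariate mix differently in the two arms. The example is extreme and does not indicate the size of the bias in practice.

\section{Discussion}

We have found the identified set for principal-stratum vaccine effectiveness under SUTVA and sequential exchangeability alone, and under any additional bound on early effects of the form in Assumption 2. The formulas of Wu et al.\ can now be reported together with an interval that shows how much of the conclusion depends on the absence of early effects and on extrapolation. When follow-up risk is large relative to ramp-up risk and little mass is lost, that interval can be narrow.

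Several limitations remain. Exchangeability is untestable, and we have not allowed interference. Covariates are discrete, as in the earlier work. With many histories, empirical transitions will lose many paths; regression models could replace them at the price of further assumptions. We have not studied finite-sample performance or inference at kinks. Finally, the proof of Proposition \ref{prop:hard} uses a covariate outside $X$. When $X$ is the only covariate and Assumption 3 fails, Proposition \ref{prop:main}(a) is still exact, but we have not determined the cost of evaluating it.

\begin{thebibliography}{99}\small
\bibitem{hernan} Hern\'an MA, Robins JM. Using big data to emulate a target trial when a randomized trial is not available. \emph{Am J Epidemiol}. 2016;183:758--764.
\bibitem{dagan} Dagan N, Barda N, Kepten E, et al. BNT162b2 mRNA Covid-19 vaccine in a nationwide mass vaccination setting. \emph{N Engl J Med}. 2021;384:1412--1423.
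\bibitem{fay} Fay MP, Follmann D, Swihart BJ, Dang LE. Vaccine efficacy estimands implied by common estimators used in individual randomized field trials. arXiv:2601.18587. 2026.
\bibitem{wu} Wu E, Rogawski McQuade E, Stensrud M, Nabi R, Benkeser D. Target trial emulation without matching: a more efficient approach for evaluating vaccine effectiveness using observational data. arXiv:2504.17104. 2025.
\bibitem{frangakis} Frangakis CE, Rubin DB. Principal stratification in causal inference. \emph{Biometrics}. 2002;58:21--29.
\bibitem{horowitz} Horowitz JL, Manski CF. Identification and robustness with contaminated and corrupted data. \emph{Econometrica}. 1995;63:281--302.
\bibitem{zhang} Zhang JL, Rubin DB. Estimation of causal effects via principal stratification when some outcomes are truncated by ``death''. \emph{J Educ Behav Stat}. 2003;28:353--368.
\bibitem{imai} Imai K. Sharp bounds on the causal effects in randomized experiments with ``truncation-by-death''. \emph{Stat Probab Lett}. 2008;78:144--149.
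\bibitem{lee} Lee DS. Training, wages, and sample selection: estimating sharp bounds on treatment effects. \emph{Rev Econ Stud}. 2009;76:1071--1102.
\bibitem{grilli} Grilli L, Mealli F. Nonparametric bounds on the causal effect of university studies on job opportunities using principal stratification. \emph{J Educ Behav Stat}. 2008;33:111--130.
\bibitem{long} Long DM, Hudgens MG. Sharpening bounds on principal effects with covariates. \emph{Biometrics}. 2013;69:812--819.
\bibitem{gilbert} Gilbert PB, Shepherd BE, Hudgens MG. Sensitivity analysis of per-protocol time-to-event treatment efficacy in randomized clinical trials. \emph{J Am Stat Assoc}. 2013;108:789--800.
\bibitem{shepherd} Shepherd BE, Gilbert PB, Dupont CT. Sensitivity analyses comparing time-to-event outcomes only existing in a subset selected postrandomization and relaxing monotonicity. \emph{Biometrics}. 2011;67:1100--1110.
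\bibitem{huang} Huang Y, Zhuang Y, Gilbert P. Sensitivity analysis for evaluating principal surrogate endpoints relaxing the equal early clinical risk assumption. \emph{Ann Appl Stat}. 2022;16:1774--1794.
\bibitem{chen} Chen X, Harhay MO, Li F. Beyond principal ignorability: sharp sensitivity bounds for principal stratification. arXiv:2606.01669. 2026.
\bibitem{efficient} Efficient estimation of sharp bounds in a class of potential outcomes models. arXiv:2612.38350. 2026.
\bibitem{robins} Robins JM. A new approach to causal inference in mortality studies with a sustained exposure period. \emph{Math Model}. 1986;7:1393--1512.
\bibitem{gasparollo} Gasparollo L, Stensrud MJ. Causal inference with staggered entries and effects that change over calendar time. arXiv:2608.30099. 2026.
\bibitem{cao} Cao C. Where the data end and the mechanism begins: doubly robust causal digital twins for treatment strategies. arXiv:2610.31706. 2026.
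\bibitem{balke} Balke A, Pearl J. Bounds on treatment effects from studies with imperfect compliance. \emph{J Am Stat Assoc}. 1997;92:1171--1176.
\bibitem{duarte} Duarte G, Finkelstein N, Knox D, Mummolo J, Shpitser I. An automated approach to causal inference in discrete settings. \emph{J Am Stat Assoc}. 2024;119:1778--1793.
\bibitem{rossetto} Rossetto E, Antonucci A. Partial identification under causal orders by linear programming. arXiv:2608.24427. 2026.
\bibitem{manski} Manski CF. Nonparametric bounds on treatment effects. \emph{Am Econ Rev}. 1990;80:319--323.
\bibitem{charnes} Charnes A, Cooper WW. Programming with linear fractional functionals. \emph{Nav Res Logist Q}. 1962;9:181--186.
\bibitem{dries} van den Dries L. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press; 1998. Chapter 7.
\bibitem{vaart} van der Vaart AW. \emph{Asymptotic Statistics}. Cambridge University Press; 1998. Chapters 3 and 23.
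\bibitem{villani} Villani C. \emph{Optimal Transport: Old and New}. Springer; 2009. Chapter 1.
\bibitem{garey} Garey MR, Johnson DS. \emph{Computers and Intractability}. Freeman; 1979.
\end{thebibliography}

\newpage
\section*{eAppendix 1: Identification}

We use two facts that follow from the definitions. An extension of an unsupported history is unsupported. Also, $G^d_k=G^\infty_k$ for $k\le d$, so strategies $d$ and $\infty$ have the same supports and transitions on those days. Consequently, a distribution of histories is a completion for $r$ exactly when $X$ has its observed distribution and the transitions equal $p^r_k$ at all histories supported under $r$.

The first half of Lemma \ref{lem:g} is the g-formula argument,\cite{robins} and Lemma \ref{lem:glue} uses the standard gluing construction.\cite{villani}

\begin{lemma}\label{lem:g}
Let a joint distribution of $(H^r_K)_r$ satisfy time ordering. It extends to a model that satisfies consistency and Assumption 1 and reproduces $P$ if and only if every $H^r_K$ is distributed as a completion for $r$.
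\end{lemma}

\begin{proof}
Suppose such a model exists, and fix $r$. We claim that, for a supported history $h$ of length $k-1$, the distribution of $H^r_K$ given $\{H_{k-1}=h,G^r_k=1\}$ equals its distribution given $\{H^r_{k-1}=h\}$. For $k=1$ this is Assumption 1. For $k>1$, write $h=(h',z)$. The history $h'$ is supported, and consistency gives
\[
\{H_{k-1}=h,\ G^r_{k-1}=1\}=\{H_{k-2}=h',\ G^r_{k-1}=1,\ Z^r_{k-1}=z\}.
\]
By induction, conditioning on this event gives $H^r_K$ the same distribution as conditioning on $H^r_{k-1}=h$. By Assumption 1, conditioning further on $G^r_k=1$ changes nothing. This proves the claim. Consistency now gives $P(Z^r_k=z\mid H^r_{k-1}=h)=p^r_k(z\mid h)$, so $H^r_K$ is a completion.

Conversely, draw the counterfactual histories and generate a record day by day. Draw each $C_k$ and $V_k$ from its conditional distribution under $P$ given the observed past, using fresh independent randomness. Read $Z_k$ from $H^r_K$, where $r$ is the vaccination day if vaccination has occurred and $r=\infty$ otherwise. Consistency follows from time ordering. Exchangeability holds, even jointly over strategies, because the randomness is fresh.

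It remains to show that the record has distribution $P$. Suppose this is true through $C_k$. Condition on an uncensored, endpoint-free past of positive probability, with history $h$ and strategy $r$ as above. Then $h$ is supported under $r$. The conditioning event is the intersection of $\{H^r_{k-1}=h\}$ with an event determined by the independent randomness. Hence $Z_k$ has conditional distribution $p^r_k(\cdot\mid h)$, as it does under $P$. The variables $V_k$ and $C_{k+1}$ have the correct conditional distributions by construction, which completes the induction.
\end{proof}

\begin{lemma}\label{lem:marg}
Fix a cell, an arm $v$, and an endpoint-free history $h$ of length $d$. A distribution $q_v$ on $\{E,F,N\}$ arises from a completion started at $h$ if and only if it satisfies \eqref{eq:marg}.
\end{lemma}

\begin{proof}
A completion changes only lost paths, and a path seen endpoint-free through day $d+\tau$ stays in $S$. This gives \eqref{eq:marg}.

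Conversely, \eqref{eq:marg} implies $0\le q_v(E)-e_v\le1-e_v-s_v$. The last quantity is the mass lost before day $d+\tau$. Give an amount $q_v(E)-e_v$ of that mass an endpoint on day $d+\tau$. The remaining mass lost before day $d+t_0$ equals
\[
1-q_v(E)-f_v-n_v=\{q_v(F)-f_v\}+\{q_v(N)-n_v\}.
\]
Give the first amount an endpoint on day $d+t_0$, and give all other lost paths no endpoint.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $Q$ be a completion for strategy $\infty$. For each $d$ and each endpoint-free history $h$ of length $d$ with $Q(h)>0$, let $\Gamma_{d,h}$ be a joint distribution of two continuations of $h$. Suppose its first margin is $Q(\cdot\mid h)$ and its second is a completion for strategy $d$ started at $h$. Then some model satisfies SUTVA and Assumption 1, reproduces $P$, has $H^\infty_K\sim Q$, and has $(H^\infty_K,H^d_K)\mid H^\infty_d=h\sim\Gamma_{d,h}$ for all $d$ and $h$.
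\end{lemma}

\begin{proof}
Draw $H^\infty_K$ from $Q$. Given this draw, generate the $H^d_K$ independently over $d$. If $Y^\infty\le d$, set $H^d_K=H^\infty_K$. Otherwise put $h=H^\infty_d$ and draw $H^d_K$ from the conditional distribution of the second coordinate of $\Gamma_{d,h}$ given the first. Time ordering holds. The history $H^d_K$ follows $Q$ through day $d$, when the two strategies share their transitions, and follows a completion for $d$ afterward. It is therefore a completion for $d$, and Lemma \ref{lem:g} applies.
\end{proof}

\subsection*{Proof of Proposition \ref{prop:main}}

\begin{proof}
\emph{Part (a).} The admissible families of tables form a polytope. The quantities $M_j,A_{0j},A_{1j}$ are linear on it and satisfy $0\le A_{vj}\le M_j$. Thus $\cR_j$ is the convex hull of the points $(A_{0j},A_{1j})/M_j$ over the vertices with $M_j>0$.

Take a compatible model. By Lemma \ref{lem:g}, the distribution $Q$ of $H^\infty_K$ is a completion. In cell $j$, let $q_h$ be the joint distribution of the classes of $Y^\infty$ and $Y^d$ given $H^\infty_d=h$. Its row margin is that of $Q$. Since $H^d_d=H^\infty_d$, its column margin comes from a completion for $d$ started at $h$, and so satisfies \eqref{eq:marg} by Lemma \ref{lem:marg}. Assumption 2 gives \eqref{eq:sens}. Individuals with an endpoint by day $d$ lie outside $\mathcal S_d$. Hence $M_j=P(\mathcal S_d\mid X=x)$ and $A_{vj}/M_j=\psi_v(t_0;j)$, so $(\psi_0,\psi_1)\in\cR_j(Q)$.

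Conversely, fix $Q$ and, in each cell, tables defining a point of $\cR_j(Q)$. Lemma \ref{lem:marg} supplies a completion with each column margin. Define $\Gamma_{d,h}$ by drawing a pair of classes from $q_h$ and then drawing each continuation conditionally on its class. For unweighted $(d,x)$, couple $Q(\cdot\mid h)$ independently with any completion. Lemma \ref{lem:glue} gives a model with all the chosen tables. Assumption 2 holds by \eqref{eq:sens} at endpoint-free histories, and trivially at the others. This proves the equality in (a).

For the inclusion, take tables defining a point of $\cR_j(Q)$. Keep those at histories reached without loss; they satisfy \eqref{eq:marg} by Lemma \ref{lem:marg}. At $\dagger$, average the tables over the paths lost before day $d$, using the point mass at $(E,E)$ for any such path that $Q$ gives an endpoint by day $d$. The linear constraints \eqref{eq:sens} are preserved, as are $M_j$, $A_{0j}$, and $A_{1j}$. Hence $\cR_j(Q)\subseteq\cR_j$.

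\medskip
\emph{Part (b).} A completion can be chosen separately for each $x$. So fix $x$, restrict all sums to its cells, and take a point of $\sum_jw_j\cR_j$ with tables $q_{j,h}$. We find $Q$ such that this point lies in $\sum_jw_j\cR_j(Q)$.

Suppose first that $x$ has one weighted date $d$. At each $h\ne\dagger$, use Lemma \ref{lem:marg} to realize the row margin of $q_{j,h}$. Extend every path lost before day $d$ to day $d$ with no endpoint and with fixed covariate values. The resulting histories are unsupported in both arms. Use the table $q_{j,\dagger}$ at each of them, realizing its row margin by Lemma \ref{lem:marg}. This gives the required $Q$.

Now suppose that $x$ has several weighted dates. By Assumption 3, $\dagger$ does not occur and $s_0=1-e_0$ in each of its cells. Thus \eqref{eq:marg} gives $q_0(E)=e_0$ and $f_0\le q_0(F)\le s_0-n_0$. For $\theta\in[0,1]$, let $Q_\theta$ give each lost path an endpoint on the next day with probability $\theta$, and no endpoint otherwise. Every loss occurs on or after day $d_x+\tau$. Therefore, simultaneously in all cells of $x$ and at all histories, the row margin under $Q_\theta$ has
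\begin{equation}\label{eq:theta}
q_0(E)=e_0,\qquad q_0(F)=(1-\theta)f_0+\theta(s_0-n_0).
\end{equation}

From each table $q$, form $q^0$ by moving mass within columns from row $F$ to row $N$ until row $F$ has total $f_0$. Form $q^1$ by moving mass within columns from row $N$ to row $F$ until row $N$ has total $n_0$. These moves preserve the column margins, the constraints \eqref{eq:sens}, $M_j$, and $A_{1j}$. They also satisfy
\[
A_{0j}(q^0)\le A_{0j}(q)\le A_{0j}(q^1).
\]
The tables $q^\theta=(1-\theta)q^0+\theta q^1$ have row margins \eqref{eq:theta}, so they define a point of $\sum_jw_j\cR_j(Q_\theta)$. Its second coordinate equals that of the given point for every $\theta$. Its first coordinate is continuous in $\theta$, is no larger than the given one at $\theta=0$, and is no smaller at $\theta=1$. Some $\theta$ therefore reproduces the given point.

\medskip
\emph{Part (c).} Suppose admissible tables give $(y_0,y_1)\in\sum_jw_j\cR_j$ with $y_0>0$. Put $\xi=1/y_0$, $\kappa_j=\xi/M_j$, and $\tilde q_{j,h}=\kappa_jq_{j,h}$. This is feasible for \eqref{eq:lp}, with objective $y_1/y_0$.

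Conversely, a feasible solution has $\xi\ge1$, because $A_{0j}\le M_j$ and the weights sum to one. Hence every $\kappa_j$ is positive, and the tables $\tilde q_{j,h}/\kappa_j$ are admissible. They give a point with $y_0=1/\xi$ whose ratio $y_1/y_0$ is the objective. By (b), the identified set of $1-\VE_C$ is thus the image of a polyhedron under a linear function, which is a closed interval.

Every history reached by a path is an initial segment of a listed record. The program therefore has polynomially many variables and constraints. Its coefficients are sums of polynomially many products of at most $K$ observed transition probabilities, so they have polynomial bit length. Linear programs of this size are solvable in polynomial time.
\end{proof}

\section*{eAppendix 2: Closed forms}

\begin{proof}[Proof of Proposition \ref{prop:closed}]
The hypotheses imply Assumption 3 and $s_v=1-e_v$. They also give $m_-\ge1-e_0-e_1>0$. At one history, write $m=q(S,S)$, $a_0=q(F,S)$, and $a_1=q(S,F)$. We first show that the triples arising from admissible tables are exactly those with
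\begin{equation}\label{eq:triple}
m_-\le m\le\min(s_0,s_1),\qquad (f_v-s_v+m)_+\le a_v\le\min(m,f_v^*)\quad(v=0,1).
\end{equation}
Condition \eqref{eq:marg} says that $q_v(S)=s_v$ and $f_v\le q_v(F)\le f_v^*$. Hence
\[
q(S,E)=s_0-m,\qquad q(E,S)=s_1-m,\qquad q(E,E)=e_1-(s_0-m).
\]
Nonnegativity and \eqref{eq:sens} give exactly the stated range of $m$. Any $a_0,a_1\in[0,m]$ can be realized within the block $S\times S$. The remaining $s_v-m$ survivors of arm $v$ can be split freely between $F$ and $N$, so $q_v(F)$ can be any number in $[a_v,a_v+s_v-m]$. This interval meets $[f_v,f_v^*]$ exactly when $f_v-s_v+m\le a_v\le f_v^*$. This proves \eqref{eq:triple}. The ranges for $a_v$ are nonempty whenever $m$ is in its range, so Proposition \ref{prop:main}(b) gives the existence criterion.

\emph{Part (a).} There is one history per cell. Given $m$, the ratios $a_v/m$ range independently over
\[
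\big[\{1-(s_v-f_v)/m\}_+,\ \min(1,f_v^*/m)\big].
\]
These intervals shrink as $m$ increases. Thus $\cR_j=[l_0,u_0]\times[l_1,u_1]$, and Proposition \ref{prop:main}(b) gives $\cI$.

To attain $(\bar l_0,\bar u_1)$ at all $t_0$, give lost never-vaccinated paths no endpoint, and give lost vaccinated paths an endpoint on the next day. For every $t_0$, class $F$ then has probability $f_0$ in arm 0 and $f_1^*$ in arm 1. Among the ramp-up survivors in each cell, pair the mass $m_-$ having the latest endpoint days in arm 0 with the mass $m_-$ having the earliest endpoint days in arm 1. Split ties at random. Pair the other survivors of each arm with early cases of the opposite arm, and pair the remaining early cases with each other. This is possible, and satisfies Assumption 2, because $b_0\le\gamma_1e_1$ and $b_1\le\gamma_0e_0$.

These couplings do not depend on $t_0$. At every $t_0$ they give $m=m_-$, $a_0=(f_0-b_0)_+$, and $a_1=\min(m_-,f_1^*)$. Lemma \ref{lem:glue} combines them in one model. Exchanging the roles of the arms gives the other corner.

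\emph{Part (b).} In one cell the common denominator cancels, so
\[
1-\VE_C=\frac{\sum_h\pi_j(h)a_1(h)}{\sum_h\pi_j(h)a_0(h)}.
\]
By \eqref{eq:triple}, $(f_v-b_v)_+\le a_v\le f_v^*$. Since $f_v^*\le m_-$, all values in these ranges can be chosen independently at $m=m_-$. The stated interval follows.

\emph{Part (c).} Now $f_v^*=f_v$ and $s_v=f_v+n_v$. If $m_-=s_0=s_1$ everywhere, then \eqref{eq:triple} forces $m=s_v$ and $a_v=f_v$, so $\VE_C$ is identified.

Otherwise $0<m_-<s_v$ for some arm $v$ at some history. Take $m=m_-$ everywhere. At that history, $a_v$ ranges over $[(m_--n_v)_+,\min(m_-,f_v)]$, which has positive length because $f_v,n_v>0$. Hold every other $a_0$ and $a_1$ at its upper limit, which is positive. Then $\bar\psi_v$ varies while $\bar\psi_{1-v}$ is fixed and positive, so $\VE_C$ varies.

Finally, the probability that vaccination changes the ramp-up outcome at a history is $(s_0-m)+(s_1-m)$. It vanishes for all feasible $m$ exactly when $m_-=s_0=s_1$.
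\end{proof}

\section*{eAppendix 3: Failure of ramp-up positivity}

\begin{proof}[Proof of Proposition \ref{prop:hard}]
We reduce from exact cover by 3-sets, which is NP-complete.\cite{garey} An instance consists of triples $T_1,\dots,T_n$ in a set of $u$ elements. The question is whether some subfamily contains each element exactly once. We may assume that every element lies in a triple.

\emph{The dataset.} Put $J=n+u$, $\tau=J$, $t_0=2J$, and $K=3J$. Assign date $i$ to triple $T_i$, and assign the dates $n+1,\dots,J$ to the elements, writing $d_\alpha$ for the date of element $\alpha$. Let $X$ be constant. The only covariate is a label $L_1\in\{0,\dots,n\}$. Include one record for each label and each vaccination date in $\{1,\dots,J,\infty\}$.

The unvaccinated record with label 0 has an endpoint on day $2J+1$. The other unvaccinated records are censored on day $J+1$. A record vaccinated on day $d$ is uncensored and has an endpoint on day $d+1$ (class $E$), on day $d+J+1$ (class $F$), or never (class $N$), according to these rules.
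\begin{itemize}
\item On date $i\le n$, label 0 has class $N$, label $i$ has class $F$, and all other labels have class $E$.
\item On date $d_\alpha$, label 0 has class $F$, the labels $i$ with $\alpha\in T_i$ have class $N$, and all other labels have class $E$.
\end{itemize}
With $W=3n+2u$, give weight $3/W$ to each triple date and $2/W$ to each element date. Put $c=(3n+u/2)/W$. The construction has polynomial size.

No path in arm 1 is lost, and its class is determined by the label. In arm 0, label 0 has class $F$ at every weighted date, so $0<\bar\psi_0\le1$. Every other label is lost in arm 0 on day $J$.

\emph{An upper bound.} In a compatible model, let $z_i(d)=P(Y^\infty>d+J\mid L_1=i)$. This is nonincreasing in $d$. Write $z_i=z_i(i)$ and $B_\alpha=\sum_{i:\alpha\in T_i}z_i(d_\alpha)$. Element dates follow triple dates, so
\begin{equation}\label{eq:B}
B_\alpha\le\sum_{i:\alpha\in T_i}z_i .
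\end{equation}
The labels are equally likely. Hence $1-\psi_1$ equals $1/(1+z_i)$ on date $i$, and equals $B_\alpha/(1+B_\alpha)$ on date $d_\alpha$.

For $z\in[0,1]$ we have $1/(1+z)\le1-z/2$, with equality only at $z=0$ and $z=1$. For $B\ge0$ we have $2B/(1+B)\le(1+B)/2$, with equality only at $B=1$. Therefore
\begin{align*}
W\cdot\VE_C\le W(1-\bar\psi_1)&=\sum_i\frac{3}{1+z_i}+\sum_\alpha\frac{2B_\alpha}{1+B_\alpha}\\
&\le3n-\frac32\sum_iz_i+\frac u2+\frac12\sum_\alpha B_\alpha\ \le\ 3n+\frac u2 .
\end{align*}
The last step sums \eqref{eq:B} and uses $|T_i|=3$. Thus $\VE_C\le c$.

\emph{The case of equality.} If $\VE_C=c$, then every $z_i$ is 0 or 1, every $B_\alpha$ is 1, and \eqref{eq:B} is an equality for every $\alpha$. The triples with $z_i=1$ then form an exact cover.

Conversely, suppose an exact cover is given. Complete arm 0 by giving its labels an endpoint on day $2J+1$, and giving the other nonzero labels an endpoint on day $J+1$. Lemma \ref{lem:glue} yields a compatible model. In it, $\psi_0=1$ in every cell and all the inequalities above are equalities. So a compatible model with $\VE_C\ge c$ exists if and only if an exact cover exists.

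\emph{Strict inclusion.} In $\sum_jw_j\cR_j$, each cell may use its own completion. On triple dates, give all nonzero labels an endpoint on day $J+1$. On element dates, give them an endpoint on day $2J+1$. Then $\psi_0=1$ throughout, $\psi_1=0$ on triple dates, and $\psi_1\le1/2$ on element dates. The resulting point has effectiveness at least $(3n+u)/W>c$, so it lies outside $\cI$.
\end{proof}

\section*{eAppendix 4: Matching}

\begin{proof}[Proof of Proposition \ref{prop:match}]
Choose $\beta_1,\beta_2\in(0,1)$ with $1-\beta_1/\beta_2=c$. Let $K=\tau+3$, let $X$ be uniform on $\{1,2\}$, and let $0<\epsilon<1$. Everyone has a single endpoint day, unaffected by vaccination. Its hazard is zero through day $\tau+1$. On day $\tau+2$ it is $\epsilon$ if $X=1$ and zero if $X=2$. On day $\tau+3$ it is $\beta_X$.

Among unvaccinated, endpoint-free individuals, vaccination is randomized given $X$. Its hazard is $1/3$ on day 1, is $1-\delta_X$ on day $\tau+2$, and is zero on other days, where $\delta_1=\epsilon^3$ and $\delta_2=\epsilon^2$. No one is vaccinated after an endpoint. For now there is no censoring before the study ends.

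Pairs formed on day $\tau+2$ have only one day of follow-up, so they contribute nothing after the ramp-up period. Among pairs formed on day 1, $X$ is uniform and none is discarded. On follow-up day $\tau+1$, both arms have hazard $\epsilon/2$. On follow-up day $\tau+2$, the probabilities of being at risk given $X$ are
\[
\begin{array}{lcc}
 & X=1 & X=2\\
\text{control} & (1-\epsilon)\epsilon^3 & \epsilon^2\\
\text{vaccinated} & (1-\epsilon)\{\epsilon+(1-\epsilon)\epsilon^3\} & \epsilon^2 .
\end{array}
\]
The extra term $\epsilon$ is the probability that the control has an endpoint and therefore never censors the pair.

As $\epsilon\to0$, the vaccinated risk set concentrates on $X=1$ and the control risk set concentrates on $X=2$. The Kaplan--Meier cumulative incidences tend to $\beta_1$ and $\beta_2$, respectively. Hence $\VE_M(t_0)\to c$.

To obtain the strict positivity assumed by Wu et al., fix a small $\epsilon$. Replace the zero vaccination hazards among unvaccinated, endpoint-free individuals by $\eta>0$, and add independent censoring with daily hazard $\eta$. All of their assumptions now hold. At $\eta=0$, the risk sets on follow-up days $\tau+1$ and $\tau+2$ have positive probability in both arms. Therefore $\VE_M(t_0)$ is continuous at $\eta=0$, and a sufficiently small $\eta$ completes the proof.
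\end{proof}

\end{document}
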